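\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\CH}{CH}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

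\title[Quasi-Phantom Categories]{Quasi-Phantom Categories with
Prescribed Grothendieck Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite abelian group is the Grothendieck group of
a quasi-phantom subcategory of the derived category of a smooth complex
projective variety. The proof shows that any numerically exceptional
sequence in a smooth proper dg category can be replaced by an
exceptional collection once four exceptional objects have been glued to
the category.
\end{abstract}
\maketitle

\pagestyle{headings}

\section{Introduction}

In \cite{BBS} B\"ohning, Graf von Bothmer and Sosna found an admissible
subcategory of the derived category of the classical Godeaux surface
whose Hochschild homology is zero and whose Grothendieck group is
$\Z/5$. This disproved the nonvanishing conjecture of Kuznetsov
\cite{Kuz-HH}. A nonzero admissible subcategory of the derived category
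of a smooth projective variety is called a \emph{quasi-phantom} if its
Hochschild homology vanishes and its Grothendieck group is finite, and a
\emph{phantom} if that group is zero \cite{GO}. In this paper we settle
the question of which groups occur. We show that every finite abelian
group is the Grothendieck group of a quasi-phantom over $\C$.

After the first example, quasi-phantoms were found on Burniat surfaces
\cite{AO}, on the Beauville surface \cite{GS}, on other surfaces
isogenous to a product \cite{KKL} and on some fake projective planes
\cite{GKMS}; see also \cite{Sosna}. Phantoms were constructed by
Gorchinskiy-Orlov \cite{GO}, by B\"ohning-Graf von
Bothmer-Katzarkov-Sosna \cite{BBKS}, by Cho-Lee \cite{CL} and by Krah
\cite{Krah}. These constructions start from an exceptional collection of
maximal length on a particular surface. One first finds objects whose
Euler characteristics are correct, and then uses the geometry of the
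surface to show that the individual Ext groups vanish. The nonzero
groups obtained in this way are torsion subgroups of Picard groups of
surfaces of general type with $p_g=0$. The minimal surfaces of this kind
form a bounded family, so they can account for only finitely many
primes.

Our approach is to show that the second step can always be carried out
in a slightly larger category. Let $\cA$ be any smooth proper dg
category over an infinite field, and let $x_1,\ldots,x_n\in K_0(\cA)$
satisfy
\[
  \chi(x_a,x_a)=1, \qquad \chi(x_a,x_b)=0 \quad\text{for } a>b.
\]
In Theorem \ref{main} we glue four exceptional objects to $\cA$ and
construct, in the resulting category, an exceptional collection of
length $n+4$. Its classes span the same subgroup as the $x_a$ together
with the four new objects. The proof occupies Section \ref{EC}. Two of
the new objects serve to cancel all the unwanted Ext groups at once,
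which is possible when their graded dimensions satisfy certain
identities. The other two generate a copy of $\Perf(\P^1)$, whose
skyscraper sheaves are used to arrange these identities.

In Section \ref{RS} we pass from sequences to lattices. Theorem
\ref{lattice} says that a free subgroup $L\subseteq K_0(\cA)$ of finite
rank is spanned by an exceptional collection, in the same stable sense,
if and only if the Euler form on $L$ has determinant $1$. In this case
the orthogonal complement of $L$ is itself the Grothendieck group of a
smooth proper category. By a theorem of Orlov \cite{Orl-glue}, this
category is an admissible subcategory on a smooth projective variety
whenever $\cA$ is.

The applications are in Section \ref{QP}. Every complex surface with
$p_g=q=0$ gives a category with vanishing Hochschild homology, and
elliptic surfaces with multiple fibers then give all finite abelian
groups (Theorem \ref{allgroups}). More generally, Corollary
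\ref{allforms} realizes every finitely generated abelian group with a
bilinear form of determinant $1$ as a Grothendieck group with its Euler
form. We also obtain, for each curve $C$ of positive genus, a category
with Grothendieck group $\Pic^0(C)$ whose Hochschild homology is nonzero
and lies entirely in odd degrees.

It is known that a category may acquire unexpected exceptional objects
after gluing. This happens in Bondal's quiver, as explained by Kuznetsov
\cite{Kuz-JH}, and in the augmented curves of Alexeev-Kuznetsov
\cite{AK}. The closest general result that we know is due to Efimov
\cite{Efimov}, who gives a $K$-theoretic criterion for a category to be
admissible in one with a full exceptional collection. Such an ambient
category has a torsion-free Grothendieck group, so it contains no
quasi-phantoms other than phantoms.

\vspace{.2cm}
{\bf Notation and Conventions.}
The ground field $k$ is infinite, and in Section \ref{QP} it is $\C$.
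By a \emph{category} we mean a smooth and proper pretriangulated dg
category over $k$ whose homotopy category is idempotent complete. We
write $\hom(E,F)$ for the complex of morphisms and $\Hom^*(E,F)$ for its
cohomology. Graded vector spaces have finite total dimension, and
$\delta_{ab}$ is the Kronecker symbol.

\section{Preliminaries}\label{preliminaries}

\subsection{Exceptional Collections}

We fix terminology and collect the standard facts that are used below.
General references are \cite{KL} and \cite{Orl-glue}.

\subsubsection{}\label{poincare}

Let $\Lambda=\Z[t,t^{-1}]$, and let $\Lambda_+\subseteq\Lambda$ consist
of the Laurent polynomials with nonnegative coefficients. Write
$\bar\mu(t)=\mu(t^{-1})$. The \emph{graded dimension} of a graded vector
space $V$ is $\sum_i(\dim V^i)t^i$. For objects $E,F$ of a category
$\cA$, let $P(E,F)$ be the graded dimension of $\Hom^*(E,F)$. The
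\emph{Euler form} on $K_0(\cA)$ is given by $\chi(E,F)=P(E,F)(-1)$.
Every element of $K_0(\cA)$ is the class of an object.

For $\mu=\sum m_it^i\in\Lambda_+$ set
$\mu\cdot E=\bigoplus_i E[-i]^{\oplus m_i}$. Then
\[
  P(E,\mu\cdot F)=\mu P(E,F),\qquad
  P(\mu\cdot E,F)=\bar\mu P(E,F),\qquad
  [\mu\cdot E]=\mu(-1)[E].
\]

\subsubsection{}\label{lattices}

A \emph{sublattice} of $K_0(\cA)$ is a free subgroup $L$ of finite rank.
Its \emph{determinant} is the determinant of the Gram matrix
$(\chi(z_i,z_j))$ of a basis, which does not depend on the basis. Call
$L$ \emph{unimodular} if its determinant is $\pm1$. Put
\[
  L^\perp=\{z\in K_0(\cA)\mid \chi(x,z)=0 \text{ for all } x\in L\}.
\]
If $L$ is unimodular then $K_0(\cA)=L^\perp\oplus L$, and every linear
form on $L$ equals $\chi(s,-)$ for some $s\in L$.

\subsubsection{}\label{exc}

In a semiorthogonal decomposition $\langle\cA_1,\ldots,\cA_r\rangle$
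there are no nonzero morphisms from $\cA_a$ to $\cA_b$ for $a>b$. The
Grothendieck group and Hochschild homology are additive for such
decompositions, see \cite{Kuz-HH} and \cite[Chapter 2]{Tabuada}.

Objects $Y_1,\ldots,Y_N$ of a category $\cB$ form an \emph{exceptional
collection} if $P(Y_a,Y_b)=\delta_{ab}$ for all $a\geq b$. Classes
$x_1,\ldots,x_N$ form a \emph{numerically exceptional sequence} if
$\chi(x_a,x_b)=\delta_{ab}$ for all $a\geq b$. They are then a basis of
a sublattice of determinant $1$.

An exceptional collection gives a semiorthogonal decomposition
$\cB=\langle\cA',Y_1,\ldots,Y_N\rangle$, where $\cA'$ consists of the
objects $F$ with $\Hom^*(Y_a,F)=0$ for all $a$. The subcategory $\cA'$
is admissible, smooth and proper. If $L$ is the span of the classes
$[Y_a]$, then $K_0(\cA')$ is contained in $L^\perp$ and is a complement
to $L$. Hence $K_0(\cA')=L^\perp$.

\subsection{Gluing}

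\subsubsection{}\label{gluing}

Let $\cX$ and $\cY$ be categories. Let $M(X,Y)$ be a dg bimodule,
contravariant in $X\in\cX$ and covariant in $Y\in\cY$, whose values have
finite dimensional cohomology. The \emph{gluing} $\cX\times_M\cY$ has as
objects the triples $(X,Y,\mu)$, where $\mu\in M(X,Y)$ is closed of
degree zero. A morphism of degree $i$ from $(X,Y,\mu)$ to $(X',Y',\mu')$
is an element
\[
  (f,g,m)\in\hom^i(X,X')\oplus\hom^i(Y,Y')\oplus M^{i-1}(X,Y').
\]
The differential and the composition are
\begin{align*}
  d(f,g,m)&=(df,\;dg,\;g\mu-\mu'f-dm),\\
  (f',g',m')\circ(f,g,m)&=(f'f,\;g'g,\;m'f+(-1)^{\deg g'}g'm).
\end{align*}
Up to the choice of signs, this is the construction of
\cite[\S 4]{KL}. The following is proved there; for smoothness see also
\cite[Theorem 3.24]{LS}.

\begin{proposition}[Kuznetsov-Lunts]
The gluing $\cX\times_M\cY$ is smooth, proper and pretriangulated. The
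functors $X\mapsto(X,0,0)$ and $Y\mapsto(0,Y,0)$ give a semiorthogonal
decomposition $\cX\times_M\cY=\langle\cX,\cY\rangle$, in which the
components of $(X,Y,\mu)$ are $X$ and $Y$.
\end{proposition}

The gluing is idempotent complete because its two components are. For
$F=(X,Y,\mu)$ and $F'=(X',Y',\mu')$ consider the map
\[
  \Theta:\Hom^*(X,X')\oplus\Hom^*(Y,Y')\to H^*M(X,Y'),
  \qquad (f,g)\mapsto g\mu-\mu'f.
\]
The formula for the differential gives an exact sequence
\[
  0\to\operatorname{coker}\Theta\xrightarrow{\ \partial\ }
  \Hom^*(F,F')\to\ker\Theta\to0,
  \tag{ES}
\]
where $\partial m=(0,0,m)$ has degree one more than $m$. If
$j\in\Hom^i(F',F'')$ has $\cY$-component $g$, then the formula for the
composition gives
\[
  j\circ\partial m=(-1)^i\,\partial(gm).
  \tag{C}
\]

\subsubsection{}\label{twogluings}

We need two instances of this construction. Let $\cD$ be a category.

For an object $S$ of $\cD$, let $\cD_S=\Perf(k)\times_M\cD$ with
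$M(U,E)=\hom_k(U,\hom(S,E))$. A graded vector space $U$, an object $E$
and a map $U\to\Hom^*(S,E)$ of degree zero determine an object of
$\cD_S$, after a choice of representing cocycles. We have
$K_0(\cD_S)=\Z e\oplus K_0(\cD)$, where $e$ is the class of the
exceptional object $(k,0,0)$, and
\begin{equation}\label{euler}
  \chi(ue+z,\,u'e+z')=uu'+\chi(z,z')-u\,\chi(S,z').
\end{equation}

For an object $Z$ of $\cD$, let $\cD^Z=\cD\times_M\Perf(k)$ with
$M(X,W)=W\otimes\hom(X,Z)$. An object $X$, a graded vector space $W$ and
an element of degree zero in $W\otimes\Hom^*(X,Z)$ determine an object
of $\cD^Z$ in the same way. We have $K_0(\cD^Z)=K_0(\cD)\oplus\Z e'$,
where $e'$ is the class of $(0,k,0)$, and $\chi(e',z)=0$ for all
$z\in K_0(\cD)$.

\subsubsection{}\label{enlargements}

The categories that we construct are of the following kind.

\begin{definition}
An \emph{enlargement} of $\cA$ by $m$ objects is a category $\cB$ with a
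semiorthogonal decomposition whose components, in some order, are $\cA$
and $m$ exceptional objects $O_1,\ldots,O_m$. For a sublattice
$L\subseteq K_0(\cA)$ write
\[
  L_\cB=L\oplus\Z[O_1]\oplus\cdots\oplus\Z[O_m]\subseteq K_0(\cB).
\]
We say that $\cB$ is an enlargement \emph{along $L$} if $\chi(O_i,z)=0$
for all $i$ and all $z\in L^\perp\subseteq K_0(\cA)$.
\end{definition}

The Gram matrix of $L_\cB$ is block triangular, so $L_\cB$ and $L$ have
the same determinant. Suppose that $L$ is unimodular and that $\cB$ is
an enlargement along $L$. Then $L^\perp$ is contained in $(L_\cB)^\perp$
and is a complement to $L_\cB$, so
\begin{equation}\label{perp}
  (L_\cB)^\perp=L^\perp .
\end{equation}
In particular an enlargement of $\cB$ along $L_\cB$ is an enlargement of
$\cA$ along $L$. The categories $\cA\times\Perf(\P^1)$ and $\cA^Z$ are
enlargements along any $L$. By \eqref{euler}, so is $\cA_S$ when
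$[S]\in L$.

\subsubsection{}\label{geometric}

Call a category \emph{geometric} if it is quasi-equivalent to an
admissible subcategory of $\Perf(X)$ for a smooth projective scheme $X$.
Embedding $X$ in a large projective space and blowing it up, we may
assume that $X$ is a connected rational variety \cite{Orl-blow}.

\begin{theorem}[Orlov, {\cite[Theorem 4.15]{Orl-glue}}]\label{orlov}
Let $k$ be perfect. A proper pretriangulated dg category which has a
semiorthogonal decomposition with geometric components is geometric.
\end{theorem}

Thus over a perfect field every admissible subcategory of an enlargement
of a geometric category is geometric.

\section{Exceptional Collections in Enlargements}\label{EC}

The goal of this section is the following result.

\begin{theorem}\label{main}
Let $\cA$ be a category, and let $L\subseteq K_0(\cA)$ be spanned by a
numerically exceptional sequence of length $n$. There is an enlargement
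$\cB$ of $\cA$ along $L$ by four objects, and an exceptional collection
of length $n+4$ in $\cB$ whose classes form a basis of $L_\cB$.
\end{theorem}

We first construct an exceptional collection from objects whose Ext
groups have suitable dimensions. We then show that these dimensions can
always be achieved.

\subsection{Construction}

Fix $N\geq1$. Let $D_1=\{0\}$ and $D_b=\{0,1\}$ for $1<b\leq N$. Let
$W_b$ be the graded vector space with basis $\varepsilon_d$, $d\in D_b$,
where $\varepsilon_d$ has degree $d$. Its graded dimension $w_b$ is
\[
  w_1=1,\qquad w_b=1+t\quad\text{for } b>1.
\]

\begin{definition}
Let $E_1,\ldots,E_N$ be nonzero objects of a category $\cD$, and let
$T,T'$ be two further objects. Put
\[
  S=T\oplus\bigoplus_{b}E_b,\qquad
  S'=T'\oplus\bigoplus_b\bar w_b\cdot E_b
    =T'\oplus\bigoplus_b\bigoplus_{d\in D_b}E_b[d].
\]
We call $(E_1,\ldots,E_N;T,T')$ a \emph{balanced system} if there are
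$q,q_1,\ldots,q_N\in\Lambda$ such that
\begin{align*}
  P(S,E_b)-P(E_a,E_b)-1+\delta_{ab}&=q_aw_b
     &&\text{for all } a\geq b, \tag{B1}\\
  P(E_a,S')-\bar w_a&=q-q_a
     &&\text{for all } a. \tag{B2}
\end{align*}
\end{definition}

\begin{proposition}\label{cancel}
Let $(E_1,\ldots,E_N;T,T')$ be a balanced system in $\cD$. There is an
object $Z$ of $\cD_S$ and an exceptional collection $Y_1,\ldots,Y_N$ in
$(\cD_S)^Z$ such that
\[
  [Y_a]=e+[E_a]+w_a(-1)\,e'.
\]
\end{proposition}

The object $Z$ will be defined by a subspace of $H=\Hom^*(S,S')$. Let
$p_a:S\to E_a$ be the projection. For $d\in D_a$ let
$\iota_{a,d}\in\Hom^{-d}(E_a,S')$ be the inclusion of the summand
$E_a[d]$. Consider the graded subspaces
\[
  H_a=\Hom^*(E_a,S')\,p_a,\qquad
  I_a=\bigoplus_{d\in D_a}k\,\iota_{a,d}\,p_a\subseteq H_a,\qquad
  I=\bigoplus_aI_a
\]
of $H$. By (B2), the graded dimension of $H_a/I_a$ is $q-q_a$. For
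$a\geq b$ choose a graded subspace $V_{ab}$, consisting of morphisms
which vanish on the summand $E_a$ of $S$, such that
\begin{equation}\label{complement}
  \Hom^*(S,E_b)=V_{ab}\oplus\bigl(\Hom^*(E_a,E_b)\,p_a+k\,p_b\bigr).
\end{equation}
The sum in parentheses is direct if $a\neq b$, because $E_b\neq0$. If
$a=b$, its second term lies in the first. So by (B1) the graded
dimension of $V_{ab}$ is $q_aw_b$.

\begin{lemma}\label{generic}
There is a graded subspace $K\subseteq H$ such that $K\cap H_a=I_a$ for
all $a$, and such that the map
\[
  \theta_{ab}:V_{ab}\to W_b\otimes\frac{H}{K+H_a},\qquad
  \phi\mapsto\sum_{d\in D_b}(-1)^d\,\varepsilon_d\otimes\iota_{b,d}\,\phi
\]
is an isomorphism for all $a\geq b$.
\end{lemma}
\begin{proof}
Since $w_1=1$, the polynomial $q_a$ is the graded dimension of $V_{a1}$.
Hence $q_a$ and $q=q_a+(q-q_a)$ lie in $\Lambda_+$. Let $Q$ be a graded
vector space of graded dimension $q$. For a linear map $\pi:H/I\to Q$ of
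degree zero and for $a\geq b$, define
\begin{gather*}
  \Psi_{ab}(\pi):V_{ab}\oplus\bigl(W_b\otimes H_a/I_a\bigr)
  \to W_b\otimes Q,\\
  (\phi,\;v\otimes h)\mapsto
  \sum_{d\in D_b}(-1)^d\,\varepsilon_d\otimes\pi(\iota_{b,d}\,\phi)
  +v\otimes\pi(h).
\end{gather*}
The source and the target both have graded dimension $qw_b$. Thus
$\det\Psi_{ab}(\pi)$ is a polynomial function on the vector space of all
$\pi$. We show that this function is not zero.

First we check that the map
\begin{equation}\label{independent}
  H_a/I_a\oplus\bigoplus_{d\in D_b}V_{ab}\to H/I,\qquad
  (h,(\phi_d))\mapsto h+\sum_d\iota_{b,d}\,\phi_d
\end{equation}
is injective. Suppose that $h+\sum_d\iota_{b,d}\phi_d\in I$. The
$\phi_d$ vanish on the summand $E_a$ of $S$, so restricting to this
summand shows that $h\in I_a$. Then $\sum_d\iota_{b,d}\phi_d\in I$.
Projecting to the summand $E_b[d]$ of $S'$ gives $\phi_d\in k\,p_b$, and
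so $\phi_d=0$ by \eqref{complement}.

By the injectivity of \eqref{independent}, we may prescribe
independently the restriction of $\pi$ to $H_a/I_a$ and the restriction
of $\Psi_{ab}(\pi)$ to $V_{ab}$. Write $Q=Q'\oplus Q''$ with $Q'$ of
graded dimension $q_a$. Take the first restriction to be an isomorphism
onto $Q''$, and the second to be an isomorphism onto $W_b\otimes Q'$.
Then $\Psi_{ab}(\pi)$ is an isomorphism, as required.

There are finitely many pairs $(a,b)$ and $k$ is infinite. So there is a
single $\pi$ for which all the $\Psi_{ab}(\pi)$ are isomorphisms. Taking
$b=1$, we see that $\pi$ is surjective and is injective on each
$H_a/I_a$. Let $K$ be the kernel of $H\to H/I\to Q$. Then
$K\cap H_a=I_a$ and $H/(K+H_a)=Q/\pi(H_a)$. The map $\theta_{ab}$ is
obtained from $\Psi_{ab}(\pi)$ by dividing out $W_b\otimes H_a/I_a$ and
its image, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cancel}]
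Let $K$ be as in Lemma \ref{generic}. Define objects of $\cD_S$ by
\[
  X_a=(k,\,E_a,\,1\mapsto p_a),\qquad
  Z=(K,\,S',\,K\hookrightarrow H).
\]
We compute morphisms between them with (ES).

For the pair $(X_a,X_b)$ with $a\geq b$, the map $\Theta$ is
\[
  k\oplus\Hom^*(E_a,E_b)\to\Hom^*(S,E_b),\qquad
  (u,g)\mapsto g\,p_a-u\,p_b.
\]
Its cokernel is $V_{ab}$. Its kernel is zero if $a\neq b$, and is
spanned by $(1,\mathrm{id})$ if $a=b$. Therefore
\begin{equation}\label{XX}
  \Hom^*(X_a,X_b)=\partial V_{ab}\quad(a>b),\qquad
  \Hom^*(X_a,X_a)=\partial V_{aa}\oplus k\cdot\mathrm{id}.
\end{equation}

For the pair $(X_a,Z)$, the map $\Theta$ is
\[
  K\oplus\Hom^*(E_a,S')\to H,\qquad(\kappa,g)\mapsto g\,p_a-\kappa.
\]
Its cokernel is $Q_a=H/(K+H_a)$. Since $K\cap H_a=I_a$, its kernel has
basis $(\iota_{a,d}\,p_a,\,\iota_{a,d})$, $d\in D_a$. Lift these
elements to morphisms $j_{a,d}\in\Hom^{-d}(X_a,Z)$, and let $J_a$ be
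their span. Then
\begin{equation}\label{XZ}
  \Hom^*(X_a,Z)=\partial Q_a\oplus J_a.
\end{equation}

Now define objects of $(\cD_S)^Z$ by
\[
  Y_a=\Bigl(X_a,\;W_a,\;\sum_{d\in D_a}\varepsilon_d\otimes j_{a,d}\Bigr).
\]
They have the stated classes. Let $a\geq b$. For the pair $(Y_a,Y_b)$,
the map $\Theta$ is
\begin{gather*}
  \Hom^*(X_a,X_b)\oplus\Hom^*(W_a,W_b)\to W_b\otimes\Hom^*(X_a,Z),\\
  (f,g)\mapsto\sum_{d\in D_a}g(\varepsilon_d)\otimes j_{a,d}
        -\sum_{d\in D_b}\varepsilon_d\otimes j_{b,d}\,f .
\end{gather*}
It sends $\Hom^*(W_a,W_b)$ isomorphically onto $W_b\otimes J_a$. The
$\cD$-component of $j_{b,d}$ is $\iota_{b,d}$, so for $\phi\in V_{ab}$
the rule (C) gives
\[
  \Theta(\partial\phi,0)
  =-\sum_{d\in D_b}(-1)^d\,\varepsilon_d\otimes\partial(\iota_{b,d}\,\phi)
  =-(1\otimes\partial)\,\theta_{ab}(\phi),
\]
where $1\otimes\partial$ denotes the map
$v\otimes h\mapsto v\otimes\partial h$. Thus $\Theta$ sends
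$\partial V_{ab}$ isomorphically onto $W_b\otimes\partial Q_a$. By
\eqref{XX} and \eqref{XZ}, the map $\Theta$ is surjective and its kernel
has graded dimension $\delta_{ab}$. Hence $P(Y_a,Y_b)=\delta_{ab}$ by
(ES).
\end{proof}

\subsection{Existence of Balanced Systems}

\subsubsection{}

Let $\cD=\cA\times\Perf(\P^1)$. The skyscraper sheaves of the rational
points of $\P^1$ all have the same class in $K_0(\cD)$, and
\[
  P(\cO_x,\cO_x)=1+t,\qquad P(\cO_x,\cO_y)=0\quad\text{for }x\neq y.
\]
For a set $\Sigma\subseteq\P^1(k)$, a \emph{pad on $\Sigma$} is a finite
direct sum of objects $\cO_x[i]$, $x\in\Sigma$, whose class in
$K_0(\cD)$ is zero. There are no nonzero morphisms, in any degree,
between pads on disjoint sets. Call an object $F$ of $\cD$
\emph{uniform} if $P(\cO_x,F)$ and $P(F,\cO_x)$ do not depend on
$x\in\P^1(k)$. Objects of $\cA$ and line bundles on $\P^1$ are uniform.

\begin{lemma}\label{padding}
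Let $F_1,\ldots,F_r$ be uniform objects, let $v_1,\ldots,v_r$ be nonzero
elements of $\Lambda_+$, and let $\Sigma\subseteq\P^1(k)$ have $r+3$
elements.
\begin{enumerate}
\item There are nonzero pads $C_1,\ldots,C_r$ on $\Sigma$ with the
  following property. For any $\tau_1,\ldots,\tau_r\in(1+t)\Lambda$
  there is a pad $G$ on $\Sigma$ and an element $\gamma\in(1+t)\Lambda$
  such that
  \[
    P(G,\,F_b\oplus C_b)=\tau_b+\gamma v_b\qquad\text{for all } b.
  \]
\item The same statement holds with $P(F_b\oplus C_b,\,G)$ in place of
  $P(G,\,F_b\oplus C_b)$.
\end{enumerate}
In both cases the equalities are unaffected if pads on sets disjoint
from $\Sigma$ are added to the objects $F_b\oplus C_b$.
\end{lemma}
\begin{proof}
The last assertion is clear. Write $\Sigma=\{x_1,\ldots,x_r,y,z,z'\}$.
\begin{enumerate}
\item Let $\rho_b=P(\cO_x,F_b)$. Since each $v_b$ is a nonzero element
  of $\Lambda_+$, we can choose $g\in\Lambda_+$ so large that
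  \[
    \mu_b=gv_b-1-(r+1)\rho_b
  \]
  lies in $\Lambda_+$ for all $b$. Define the pad
  \[
    C_b=\cO_{x_b}\oplus\mu_b\cdot\cO_z\oplus
        \bigl(t(1+\mu_b)\bigr)\cdot\cO_{z'}.
  \]
  Given $\tau_b=(1+t)\nu_b$, choose $h\in\Lambda_+$ so large that the
  polynomials $\alpha_b=h+\nu_b$ and $\beta=(r+1)th-\sum_b\nu_b$ all lie
  in $\Lambda_+$. Put
  \[
    G=\bigoplus_{b}\bar\alpha_b\cdot\cO_{x_b}\;\oplus\;\bar h\cdot\cO_z
      \;\oplus\;\bar\beta\cdot\cO_y .
  \]
  We have $\sum_b\alpha_b+h+\beta=(r+1)(1+t)h$, so $G$ is a pad.
  Moreover
  \begin{align*}
    P(G,\,F_b\oplus C_b)
    &=(r+1)(1+t)h\rho_b+(1+t)(h+\nu_b+h\mu_b)\\
    &=\tau_b+(1+t)gh\,v_b .
  \end{align*}
  Thus we may take $\gamma=(1+t)gh$.

\item Let $\rho_b=P(F_b,\cO_x)$, and replace the multiplicity of each
  skyscraper sheaf in $C_b$ and in $G$ by its conjugate. The computation
  is then the same. \qedhere
\end{enumerate}
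\end{proof}

\subsubsection{}

We apply the lemma repeatedly, using a new set of points each time.

\begin{proposition}\label{balanced}
Let $N\geq2$, and let $\xi_2,\ldots,\xi_{N-1}$ be a numerically
exceptional sequence in $K_0(\cD)$. Put $\xi_1=\xi_N=0$. There is a
balanced system $(E_1,\ldots,E_N;T,T')$ in $\cD$ such that $[E_a]=\xi_a$
for all $a$ and $[S]$ lies in the span of the $\xi_a$.
\end{proposition}
\begin{proof}
The group $K_0(\P^1)$ is generated by line bundles, so each $\xi_a$ is
the class of a uniform object $F_a$. Choose pairwise disjoint subsets
$\Sigma_2,\ldots,\Sigma_{N+1},\Sigma'$ of $\P^1(k)$, where $\Sigma_a$
has $a+2$ elements and $\Sigma'$ has $N+3$. For $2\leq a\leq N+1$, apply
Lemma \ref{padding}(1) to the objects $F_b$ with $b<a$, the polynomials
$v_b=w_b$ and the set $\Sigma_a$. This gives pads $C_{a,b}$ for $b<a$.
Apply Lemma \ref{padding}(2) to $F_1,\ldots,F_N$, the polynomials
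$v_b=1$ and the set $\Sigma'$. This gives pads $C'_b$. Put
\[
  F'_b=F_b\oplus C'_b\oplus\bigoplus_{a=b+1}^{N+1}C_{a,b}.
\]
We will take $E_a=F'_a\oplus G_a$, where $G_1=0$ and $G_a$ is a pad on
$\Sigma_a$ for $a>1$. For any such choice, $E_a$ is nonzero and has
class $\xi_a$. Also, for $b<a$ the object $E_b$ is the sum of
$F_b\oplus C_{a,b}$ and of pads on sets disjoint from $\Sigma_a$.
Similarly $E_b$ is the sum of $F_b\oplus C'_b$ and of pads on sets
disjoint from $\Sigma'$. So the conclusions of Lemma \ref{padding} hold
for the objects $E_b$.

We choose the $G_a$ by induction on $a$, together with
$f_a,\gamma_a\in\Lambda$, so that
\begin{equation}\label{rows}
  P(E_a,E_b)=\delta_{ab}+f_b+\gamma_aw_b\qquad\text{for } a\geq b,
\end{equation}
where $\gamma_1=0$ and $\gamma_a(-1)=1$ for $a>1$. Note that
$\gamma_b(-1)w_b(-1)=0$ for every $b$. Hence the case $a=b$ of
\eqref{rows} implies
\begin{equation}\label{values}
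  f_b(-1)=\chi(\xi_b,\xi_b)-1=
  \begin{cases}
    -1&\text{if } b=1 \text{ or } b=N,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
To begin, let $f_1=P(E_1,E_1)-1$. Let $a>1$ and suppose that the choices
have been made for all smaller indices. For $b<a$ put
\[
  \tau_b=f_b+w_b-P(F'_a,E_b).
\]
We have $\chi(\xi_a,\xi_b)=0$. Since $b<N$, we also have
$f_b(-1)+w_b(-1)=0$ by \eqref{values}. Thus $\tau_b\in(1+t)\Lambda$. The
lemma gives a pad $G_a$ on $\Sigma_a$ and $\gamma'\in(1+t)\Lambda$ with
$P(G_a,E_b)=\tau_b+\gamma'w_b$ for $b<a$. Then \eqref{rows} holds for
$b<a$ with $\gamma_a=1+\gamma'$. We define $f_a$ by the case $b=a$ of
\eqref{rows}, which completes the induction.

Next we choose $T$. The span of the $\xi_a$ is unimodular, so it
contains a class $s$ with $\chi(s,\xi_b)=1$ for $1<b<N$. Choose an
object $T_0$ such that $S_0=T_0\oplus\bigoplus_bE_b$ has class $s$. By
\eqref{values}, the polynomials
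\[
  \tau_b=1+f_b-P(S_0,E_b),\qquad 1\leq b\leq N,
\]
vanish at $t=-1$. The lemma gives a pad $G$ on $\Sigma_{N+1}$ and
$\gamma\in(1+t)\Lambda$ with $P(G,E_b)=\tau_b+\gamma w_b$. Let
$T=T_0\oplus G$. Then $[S]=s$ and
\[
  P(S,E_b)=1+f_b+\gamma w_b .
\]
Subtracting \eqref{rows}, we obtain (B1) with $q_a=\gamma-\gamma_a$.

It remains to choose $T'$. The object
$S'_0=\bigoplus_b\bar w_b\cdot E_b$ has class
$\sum_bw_b(-1)\xi_b=\xi_1=0$. We have $q_1(-1)=0$ and $q_a(-1)=-1$ for
$a>1$. Hence the polynomials
\[
  \tau_a=\bar w_a-q_a-1-P(E_a,S'_0),\qquad 1\leq a\leq N,
\]
vanish at $t=-1$. The second part of the lemma gives a pad $T'$ on
$\Sigma'$ and $\gamma''\in\Lambda$ with $P(E_a,T')=\tau_a+\gamma''$ for
all $a$. This is (B2) with $q=\gamma''-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cD=\cA\times\Perf(\P^1)$ and $N=n+4$. Let
$\xi_2,\ldots,\xi_{N-1}$ be the given sequence followed by the classes
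of $\cO_{\P^1}$ and $\cO_{\P^1}(1)$. This is a numerically exceptional
basis of $L_\cD$. Take a balanced system as in Proposition
\ref{balanced}, and let $\cB=(\cD_S)^Z$ and $Y_1,\ldots,Y_N$ be as in
Proposition \ref{cancel}. Since $[S]\in L_\cD$, the category $\cB$ is an
enlargement of $\cA$ along $L$ by four objects, see
$\S$\ref{enlargements}. We have
\[
  [Y_1]=e+e',\qquad [Y_a]=e+\xi_a\quad(1<a<N),\qquad [Y_N]=e,
\]
and these classes form a basis of $L_\cB=\Z e\oplus L_\cD\oplus\Z e'$.
\end{proof}

\section{Removing a Sublattice}\label{RS}

A sublattice of determinant $1$ need not have a numerically exceptional
basis. In this section we show that it acquires one in a suitable
enlargement, so that the determinant is the only obstruction.

\begin{theorem}\label{lattice}
Let $\cA$ be a category and let $L\subseteq K_0(\cA)$ be a sublattice.
The following are equivalent.
\begin{enumerate}
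\item The determinant of $L$ is $1$.
\item There is an enlargement $\cB$ of $\cA$ and an exceptional
  collection in $\cB$ whose classes form a basis of $L_\cB$.
\end{enumerate}
When these conditions hold, $\cB$ can be chosen to be an enlargement
along $L$.
\end{theorem}

\begin{corollary}\label{remove}
Let $L\subseteq K_0(\cA)$ be a sublattice of rank $n$ and determinant
$1$. There is a category $\cA'$ with the following properties.
\begin{enumerate}
\item There is an isomorphism $K_0(\cA')\iso L^\perp$ preserving the
  Euler forms. In particular $K_0(\cA')\iso K_0(\cA)/L$ as a group.
\item We have $\HH_*(\cA)\iso\HH_*(\cA')\oplus k^n$, with $k^n$ in
  degree zero.
\item If $k$ is perfect and $\cA$ is geometric, then $\cA'$ is
  geometric.
\end{enumerate}
\end{corollary}

The proofs rest on the fact that gluing one object can perform an
elementary row operation on a Gram matrix.

\begin{lemma}\label{rowops}
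Let $L\subseteq K_0(\cA)$ be a unimodular sublattice of rank $n$, let
$\Gamma$ be the Gram matrix of a basis, and let
$g\in\mathrm{SL}_n(\Z)$. There is an enlargement $\cB$ of $\cA$ along
$L$ and a basis $z_1,\ldots,z_n,y_1,\ldots,y_r$ of $L_\cB$ such that
\begin{enumerate}
\item the Gram matrix of $z_1,\ldots,z_n$ is $g\Gamma$;
\item the sequence $y_1,\ldots,y_r$ is numerically exceptional;
\item $\chi(y_l,z_i)=0$ for all $l$ and $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g=1$ take $\cB=\cA$ and $r=0$. The group $\mathrm{SL}_n(\Z)$ is
generated by elementary matrices. So it is enough to assume the lemma
for $g$, and to prove it for the matrix obtained from $g$ by adding $c$
times row $j$ to row $i$, where $i\neq j$ and $c\in\Z$.

Let $L'$ be the span of $z_1,\ldots,z_n$, which is unimodular. Let
$\psi:L'\to\Z$ be the linear form with $\psi(z_i)=-c$ which vanishes on
the other basis vectors. In particular $\psi(z_j)=0$. Choose an object
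$S$ of $\cB$ with $[S]\in L'$ and
\[
  \chi(S,z)=\psi(z)+\chi(z_j,z)\qquad\text{for all } z\in L'.
\]
Then $\cB_S$ is an enlargement of $\cA$ along $L$. In $K_0(\cB_S)$ put
$y_0=e+z_j$, and put $\tilde z=z+\psi(z)e$ for $z\in L'$. From
\eqref{euler} we get, for $z,z'\in L'$,
\[
  \chi(y_0,y_0)=1,\qquad \chi(y_0,\tilde z)=0,\qquad
  \chi(\tilde z,\tilde z')=\chi(z,z')-\psi(z)\chi(z_j,z').
\]
The last formula says that the Gram matrix of
$\tilde z_1,\ldots,\tilde z_n$ is obtained from $g\Gamma$ by the
required row operation. For $l\geq1$ we have $\chi(y_l,e)=0$ by
\eqref{euler}, and therefore $\chi(y_l,y_0)=\chi(y_l,\tilde z)=0$.
Finally $e=y_0-\tilde z_j$, so
$\tilde z_1,\ldots,\tilde z_n,y_0,y_1,\ldots,y_r$ is a basis of
$L_{\cB_S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
If (2) holds then $L_\cB$ has determinant $1$, and so does $L$ by
$\S$\ref{enlargements}. Suppose that (1) holds, and apply Lemma
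\ref{rowops} with $g=\Gamma^{-1}$. We obtain an enlargement $\cB_1$
along $L$ for which $z_1,\ldots,z_n,y_1,\ldots,y_r$ is a numerically
exceptional basis of $L_{\cB_1}$. Now apply Theorem \ref{main} to
$\cB_1$ and $L_{\cB_1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{remove}]
Let $\cB$ be an enlargement along $L$ as in Theorem \ref{lattice}, say
by $m$ objects. Write $\cB=\langle\cA',Y_1,\ldots,Y_{n+m}\rangle$. By
$\S$\ref{exc} and \eqref{perp} we have
$K_0(\cA')=(L_\cB)^\perp=L^\perp$ inside $K_0(\cB)$, which proves (1).
The two decompositions of $\cB$ give
\[
  \HH_*(\cA)\oplus k^m\iso\HH_*(\cB)\iso\HH_*(\cA')\oplus k^{n+m}.
\]
These spaces are finite dimensional, so (2) follows. Part (3) is a
consequence of Theorem \ref{orlov}.
\end{proof}

\section{Quasi-Phantom Categories}\label{QP}

For the rest of the paper $k=\C$. For a smooth projective variety $X$,
the Hochschild-Kostant-Rosenberg theorem identifies $\HH_i(\Perf(X))$
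with $\bigoplus_{p-q=i}H^q(X,\Omega^p_X)$.

\subsection{Surfaces with $p_g=q=0$}

\begin{proposition}\label{surfaces}
Let $X$ be a smooth projective surface with $p_g=q=0$. Some enlargement
of $\Perf(X)$ contains an exceptional collection whose orthogonal
complement $\cA_X$ is a geometric category with $\HH_*(\cA_X)=0$. If
$\CH_0(X)=\Z$, then $K_0(\cA_X)\iso H_1(X,\Z)$.
\end{proposition}
\begin{proof}
We have $\Pic(X)=H^2(X,\Z)$. Let $B_1,\ldots,B_\rho$ be divisors whose
classes form a basis of this group modulo torsion, and let $M$ be their
intersection matrix. By Poincar\'e duality $M$ is unimodular. By the
Hodge index theorem $-M$ has exactly one negative eigenvalue. Thus
$\det(-M)=-1$.

Fix a point $x\in X$ and consider the classes
\[
  [\cO_X],\qquad [\cO_X]-[\cO_X(-B_i)]\quad(1\leq i\leq\rho),\qquad[\cO_x].
\]
By Riemann-Roch, their Gram matrix has the block form
\[
  \begin{pmatrix}
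    1&*&1\\
    *&-M&0\\
    1&0&0
  \end{pmatrix}.
\]
Its determinant is $-\det(-M)=1$. So these classes span a sublattice $L$
of rank $\rho+2$ and determinant $1$. Let $\cA_X$ be the category
constructed from $L$ in Corollary \ref{remove}. The Hochschild homology
of $\Perf(X)$ lies in degree zero and has dimension $\rho+2$. Hence
$\HH_*(\cA_X)=0$.

On a surface, the filtration of $K_0(X)$ by codimension of support has
successive quotients $\Z$, $\Pic(X)$ and $\CH_0(X)$
\cite[Example 15.3.6]{Fulton}. If $\CH_0(X)=\Z$, it follows that
\[
  K_0(\cA_X)\iso K_0(X)/L\iso\Pic(X)/\langle B_1,\ldots,B_\rho\rangle
  \iso H^2(X,\Z)_{\mathrm{tors}}.
\]
The group $H_1(X,\Z)$ is finite, so it is isomorphic to the last group
by the universal coefficient theorem.
\end{proof}

\begin{remark}
The enlargement cannot be omitted. For example, Vial \cite{Vial} shows
that an Enriques surface has no numerically exceptional sequence of
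maximal length. The proposition makes no assertion about exceptional
collections in $\Perf(X)$ itself, and our argument gives no bound on the
dimension of a variety on which $\cA_X$ is admissible.
\end{remark}

\subsection{Prescribing the Grothendieck Group}

\begin{theorem}\label{allgroups}
Let $A$ be a finite abelian group. There is a smooth complex projective
variety, which may be taken to be rational, whose derived category
contains a quasi-phantom with Grothendieck group isomorphic to $A$.
\end{theorem}
\begin{proof}
For $A=0$ this is the existence of phantoms \cite{GO,BBKS,Krah}.
Otherwise write $A=\bigoplus_{i=1}^r\Z/m_i$ with $m_i\geq2$, and let
$m_0$ be the least common multiple of the $m_i$. Start with a relatively
minimal rational elliptic surface with a section. Let $X\to\P^1$ be
obtained from it by logarithmic transformations of multiplicities
$m_0,\ldots,m_r$ along $r+1$ smooth fibers \cite[V.13]{BHPV}.

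The surface $X$ has topological Euler number $12$. The fundamental group
of a relatively minimal elliptic surface with positive Euler number is
the orbifold fundamental group of its base
\cite[Chapter II, Theorem 2.3]{FM}. Therefore
\[
  H_1(X,\Z)\iso\Bigl(\bigoplus_{i=0}^r\Z/m_i\Bigr)\Big/
  \bigl\langle(1,\ldots,1)\bigr\rangle\iso A.
\]
In particular $b_1(X)=0$, so $q=0$. Since $K_X^2=0$, Noether's formula
gives $\chi(\cO_X)=1$, and hence $p_g=0$. Every class in $H^2(X,\Z)$
then comes from a line bundle. One of these classes has positive square,
because $b^+=2p_g+1$, so $X$ is projective \cite[IV.6]{BHPV}.

Bloch, Kas and Lieberman \cite{BKL} proved that $\CH_0=\Z$ for every
surface with $p_g=q=0$ which is not of general type. This applies to the
elliptic surface $X$. By Proposition \ref{surfaces}, the category
$\cA_X$ is geometric, has zero Hochschild homology, and has Grothendieck
group $A$. It is nonzero because $A\neq0$. The ambient variety can be
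taken to be rational by $\S$\ref{geometric}.
\end{proof}

We can prescribe a free part and the Euler form as well.

\begin{corollary}\label{allforms}
Let $A$ be a finitely generated abelian group, and let
$\beta:A\times A\to\Z$ be a bilinear form which has determinant $1$ on
$A/A_{\mathrm{tors}}$. There is a geometric category $\cA$ such that
$(K_0(\cA),\chi)\iso(A,\beta)$ and $\HH_*(\cA)\iso A\otimes\C$,
concentrated in degree zero.
\end{corollary}
\begin{proof}
Torsion elements pair to zero with everything. So $A$ is the orthogonal
sum of $A_{\mathrm{tors}}$ and of a free group of rank $n$ with Gram
matrix $g\in\mathrm{SL}_n(\Z)$. A product of geometric categories is
geometric, so by Theorem \ref{allgroups} we may assume that $A$ is free.

Apply Lemma \ref{rowops} to $g$ and to the whole Grothendieck group of
$\Perf(k)^n$, for which $\Gamma=1$. The resulting category $\cB$ has a
full exceptional collection of length $n+r$. Hence it is geometric and
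$\HH_*(\cB)=k^{n+r}$. The span of $y_1,\ldots,y_r$ has determinant $1$,
and its orthogonal in $K_0(\cB)$ is the span of $z_1,\ldots,z_n$, whose
Gram matrix is $g$. Now apply Corollary \ref{remove} to the span of the
$y_l$.
\end{proof}

\begin{remark}
We do not know whether Corollary \ref{allforms} holds for forms of
determinant $-1$.
\end{remark}

\begin{example}
Let $C$ be a smooth projective curve of genus $g\geq1$, and let
$x\in C$. The classes $[\cO_C]$ and $[\cO_x]$ have Gram matrix
\[
  \begin{pmatrix}
    1-g&1\\
    -1&0
  \end{pmatrix},
\]
of determinant $1$. Corollary \ref{remove} gives a geometric category
$\cA_C$ with
\[
  K_0(\cA_C)\iso\Pic^0(C),\qquad \HH_0(\cA_C)=0,\qquad
  \HH_{\pm1}(\cA_C)\iso\C^g,
\]
and with no Hochschild homology in other degrees. Every object of
$\cA_C$ is numerically trivial, although $\cA_C$ is not a quasi-phantom.
\end{example}

\begin{thebibliography}{99}

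\bibitem{AK}
V.~Alexeev and A.~Kuznetsov.
Augmentations, reduced ideal point gluings and compact type
degenerations of curves. Preprint, 2025.

\bibitem{AO}
V.~Alexeev and D.~Orlov.
Derived categories of Burniat surfaces and exceptional collections.
{\em Math. Ann.}, 357:743--759, 2013.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
{\em Compact complex surfaces}. Springer, second edition, 2004.

\bibitem{BKL}
S.~Bloch, A.~Kas, and D.~Lieberman.
Zero cycles on surfaces with $p_g=0$.
{\em Compositio Math.}, 33:135--145, 1976.

\bibitem{BBKS}
C.~B\"ohning, H.-C. Graf von Bothmer, L.~Katzarkov, and P.~Sosna.
Determinantal Barlow surfaces and phantom categories.
{\em J. Eur. Math. Soc.}, 17:1569--1592, 2015.

\bibitem{BBS}
C.~B\"ohning, H.-C. Graf von Bothmer, and P.~Sosna.
On the derived category of the classical Godeaux surface.
{\em Adv. Math.}, 243:203--231, 2013.

\bibitem{CL}
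Y.~Cho and Y.~Lee.
Exceptional collections on Dolgachev surfaces associated with
degenerations. {\em Adv. Math.}, 324:394--436, 2018.

\bibitem{Efimov}
A.~I. Efimov.
Wall finiteness obstruction for DG categories. Preprint, 2023.

\bibitem{FM}
R.~Friedman and J.~W. Morgan.
{\em Smooth four-manifolds and complex surfaces}. Springer, 1994.

\bibitem{Fulton}
W.~Fulton.
{\em Intersection theory}. Springer, second edition, 1998.

\bibitem{GKMS}
S.~Galkin, L.~Katzarkov, A.~Mellit, and E.~Shinder.
Derived categories of Keum's fake projective planes.
{\em Adv. Math.}, 278:238--253, 2015.

\bibitem{GS}
S.~Galkin and E.~Shinder.
Exceptional collections of line bundles on the Beauville surface.
{\em Adv. Math.}, 244:1033--1050, 2013.

\bibitem{GO}
S.~Gorchinskiy and D.~Orlov.
Geometric phantom categories.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 117:329--349, 2013.

\bibitem{KKL}
H.~K. Kim, Y.-H. Kim, and K.-S. Lee.
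Quasiphantom categories on a family of surfaces isogenous to a higher
product. arXiv:1511.02139.

\bibitem{Krah}
J.~Krah.
A phantom on a rational surface.
{\em Invent. Math.}, 235:1009--1018, 2024.

\bibitem{Kuz-HH}
A.~Kuznetsov.
Hochschild homology and semiorthogonal decompositions. arXiv:0904.4330.

\bibitem{Kuz-JH}
A.~Kuznetsov.
A simple counterexample to the Jordan-H\"older property for derived
categories. arXiv:1304.0903.

\bibitem{KL}
A.~Kuznetsov and V.~A. Lunts.
Categorical resolutions of irrational singularities.
{\em Int. Math. Res. Not.}, (13):4536--4625, 2015.

\bibitem{LS}
V.~A. Lunts and O.~M. Schn\"urer.
Smoothness of equivariant derived categories.
{\em Proc. Lond. Math. Soc.}, 108:1226--1276, 2014.

\bibitem{Orl-blow}
D.~Orlov.
Projective bundles, monoidal transformations, and derived categories of
coherent sheaves.
{\em Izv. Ross. Akad. Nauk Ser. Mat.}, 56:852--862, 1992.

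\bibitem{Orl-glue}
D.~Orlov.
Smooth and proper noncommutative schemes and gluing of DG categories.
{\em Adv. Math.}, 302:59--105, 2016.

\bibitem{Sosna}
P.~Sosna.
Some remarks on phantom categories and motives. arXiv:1511.07711.

\bibitem{Tabuada}
G.~Tabuada.
{\em Noncommutative motives}, volume 63 of {\em University Lecture
Series}. Amer. Math. Soc., 2015.

\bibitem{Vial}
C.~Vial.
Exceptional collections, and the N\'eron-Severi lattice for surfaces.
{\em Adv. Math.}, 305:895--934, 2017.

\end{thebibliography}

\end{document}
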